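\documentclass{amsart}

\usepackage{amsmath, amssymb}
\usepackage{enumerate}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\term}[1]{\boldsymbol{#1}}

\DeclareMathOperator{\WJP}{WJP}
\DeclareMathOperator{\W}{W}
\DeclareMathOperator{\sgn}{sgn}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}

\begin{document}

\title[The Witt-Jacobian Criterion -- An Elementary Proof]{The Witt-Jacobian Criterion -- An Elementary Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mittmann, Saxena and Scheiblechner characterized algebraic independence of polynomials in characteristic $p>0$ by a divisibility condition on the coefficients of a $p$-adic polynomial, the Witt-Jacobian. Their proof uses the de Rham-Witt complex. We give a short proof of the same criterion, with the same bound on the $p$-adic precision, from the chain rule, Newton iteration and a count of monomials.

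The idea is that the divisibility condition does not depend on how the polynomials are lifted to characteristic zero, so one may choose the lifts to make it evident. For dependent polynomials we use lifts that nearly satisfy an algebraic relation. For independent ones we use lifts with a known leading term.
\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be a field. A nonzero $F\in k[y_1,\dotsc,y_r]$ is an \emph{annihilating polynomial} of $f_1,\dotsc,f_r\in k[x_1,\dotsc,x_n]$ if $F(f_1,\dotsc,f_r)=0$. The $f_i$ are \emph{algebraically dependent} if they have one, and \emph{algebraically independent} otherwise. In characteristic zero, independence is equivalent to the Jacobian matrix $(\partial_{x_j}f_i)_{i,j}$ having rank $r$ \cite{Jac41}. The same holds when the characteristic is large compared with the degrees \cite{DGW09,BMS13}. In small characteristic $p$ it fails already for the single polynomial $x_1^p$.

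Mittmann, Saxena and Scheiblechner \cite{MSS14} found a replacement that is valid for every $p$. They lift the $f_i$ to characteristic zero, multiply the Jacobian minors by a power of the lifts, and ask whether each coefficient is divisible by a prescribed power of $p$. With this \emph{Witt-Jacobian criterion} they placed independence testing over finite fields in $\mathrm{NP}^{\#\mathrm{P}}$ and constructed hitting-sets for a class of circuits. Later, Pandey, Saxena and Sinhababu \cite{PSS18} gave a different criterion, which is efficient for constant inseparable degree, and Guo, Saxena and Sinhababu \cite{GSS19} placed the testing problem in $\mathrm{AM}\cap\mathrm{coAM}$.

The statement of the Witt-Jacobian criterion is elementary. However, the only proof we know of, that of \cite{MSS14}, depends on Illusie's theory of the de Rham-Witt complex \cite{Ill79}. It uses the behavior of this complex under base change, localization and \'etale extension, its $p$-torsion, and its explicit model for a polynomial ring. It also needs an induction along a tower of purely inseparable extensions and a Perron-type bound on field degrees. The proof below uses none of these.

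\subsection{Main result}

We keep the notation of \cite{MSS14}. Thus $\N$ contains $0$, $[n]:=\{1,\dotsc,n\}$, and $\tbinom{[n]}{r}$ consists of the subsets of $[n]$ of size $r$. A bold symbol such as $\term{f}_r$ stands for $f_1,\dotsc,f_r$. Let $k$ be an algebraic extension of $\F_p$ with Witt ring $\W(k)$, and put
\[
A:=k[\term{x}_n],\qquad B:=\W(k)[\term{x}_n],\qquad\text{so that } B/pB=A.
\]
A \emph{lift} of $f\in A$ is an element that reduces to $f$ modulo $p$. For $\alpha\in\Z^n$, let $v_p(\alpha)$ be the least $p$-adic valuation of an entry of $\alpha$. In particular $v_p(\term{0})=\infty$, and we read $p^\infty$ as $0$.

\smallskip
{\bf [Degeneracy]}
Let $G=\sum_\alpha c_\alpha\term{x}^\alpha$ with $c_\alpha\in\W(k)$, and let $\ell\in\N$. Then $G$ is \emph{degenerate} if $p^{v_p(\alpha)+1}$ divides $c_\alpha$ for every $\alpha$. It is \emph{$(\ell+1)$-degenerate} if $p^{\min\{v_p(\alpha),\ell\}+1}$ divides $c_\alpha$ for every $\alpha$.

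\smallskip
{\bf [Witt-Jacobian polynomial]}
For $\term{g}_r\in B$, $\ell\in\N$ and $I\in\tbinom{[n]}{r}$, put
\[
\WJP_{\ell+1,I}(\term{g}_r):=(g_1\dotsb g_r)^{p^\ell-1}\bigl({\textstyle\prod_{j\in I}x_j}\bigr)\cdot\det(\partial_{x_j}g_i)_{i\in[r],\,j\in I}.
\]

\begin{thm}[Witt-Jacobian criterion {\cite[Theorem 1]{MSS14}}]\label{thm:main}
Suppose that $\term{f}_r\in A$ have degree at most $\delta$, where $\delta\ge1$, and that $\term{g}_r\in B$ are arbitrary lifts of them. For every integer $\ell\ge\lfloor r\log_p\delta\rfloor$ the following are equivalent.
\begin{enumerate}[(a)]
\item The polynomials $\term{f}_r$ are algebraically independent over $k$.
\item For some $I\in\tbinom{[n]}{r}$, the polynomial $\WJP_{\ell+1,I}(\term{g}_r)$ is not $(\ell+1)$-degenerate.
\end{enumerate}
\end{thm}

\subsection{Our approach}

Changing the lifts alters a Witt-Jacobian polynomial by $p$ times a sum of derivatives, and such a sum is degenerate (Lemma~\ref{lem:lift}). We use this once in each direction.

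If $\term{f}_r$ are dependent, Newton iteration gives lifts, now Laurent series, that satisfy a lifted annihilating polynomial modulo $p^{\ell+1}$. Their Jacobian minors vanish modulo $p^{\ell+1}$, and degeneracy follows (Lemma~\ref{lem:dep}).

If $\term{f}_r$ are independent, we look at the leading exponents of \emph{all} elements of $k[\term{f}_r]$. A dimension count shows that, projected to suitable coordinates $I$, they generate a subgroup of $\Z^r$ of index at most $\delta^r<p^{\ell+1}$ (Lemma~\ref{lem:count}). On the other hand, if $\WJP_{\ell+1,I}(\term{g}_r)$ is $(\ell+1)$-degenerate, then $p^{\ell+1}$ divides the determinant of any $r$ of the projected exponents (Lemma~\ref{lem:div}). To see this we lift $p^\ell$-th powers of elements of $k[\term{f}_r]$ in two ways and compare one coefficient. This comparison is the main new step.

The other ingredients have well-known sources. Lemma~\ref{lem:lift} is an explicit case of the principle that congruent lifts of a map induce homotopic maps on differential forms, familiar from Monsky--Washnitzer cohomology \cite{MW68}. The cofactor identity in its proof goes back to Jacobi. Differentiating an annihilating polynomial of least degree is the usual way to prove one half of the Jacobian criterion. As we recall it, Sinhababu's thesis \cite{Sin14} already relates dependence to lifts whose Jacobian has arbitrarily high $p$-adic valuation, and we claim no novelty for that idea. Counting leading exponents against a lattice index is the basic device in the theory of Newton--Okounkov bodies \cite{KK12}. We prove everything we need from these sources.

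\subsection{Organization}

In \S\ref{sec:prelim} we fix the rings and derivations, and prove one lemma on degeneracy and one on leading exponents. Theorem~\ref{thm:main} is proved in \S\ref{sec:criterion}, and \S\ref{sec:discussion} comments on its hypotheses.

\section{Preliminaries}\label{sec:prelim}

Throughout, $r\ge1$, $\ell\in\N$ and $q:=p^\ell$. Powers of $p$ include $p^0=1$.

\subsection{Witt vectors and Laurent series}

The field $k$ is perfect. The only fact about Witt vectors that we use is that, for perfect $k$, the ring $\W(k)$ is a discrete valuation ring of characteristic zero with maximal ideal $(p)$ and residue field $k$ \cite[Ch.~II, \S\S5--6]{Ser79}.

In order to invert nonzero elements of $A$, we embed $B$ in the ring of iterated Laurent series
\[
S:=\W(k)((x_1))\dotsb((x_n)).
\]
It is a domain of characteristic zero, and $S/pS=k((x_1))\dotsb((x_n))$ is a field containing $A$. Elements of $S$ are formal sums $\sum_{\alpha\in\Z^n}c_\alpha\term{x}^\alpha$, so both notions of degeneracy apply to them. Each notion defines a $\W(k)$-submodule of $S$. Degenerate series and elements of $pqS$ are $(\ell+1)$-degenerate.

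\subsection{Derivations and degeneracy}

The operators $\theta_j:=x_j\partial_{x_j}$, $j\in[n]$, are commuting derivations of $S$, and $\theta_j\term{x}^\alpha=\alpha_j\term{x}^\alpha$. For $\term{u}_r\in S$, $I\in\tbinom{[n]}{r}$ and a power $m$ of $p$, define
\[
\Delta_{m,I}(\term{u}_r):=\det\bigl(u_i^{m-1}\theta_ju_i\bigr)_{i\in[r],\,j\in I}.
\]
Taking the common factors out of the rows and columns gives
\[
\WJP_{\ell+1,I}(\term{g}_r)=\Delta_{q,I}(\term{g}_r).
\]

\begin{lem}[Degeneracy]\label{lem:degen}
\leavevmode
\begin{enumerate}[(a)]
\item For $w\in S$ and $j\in[n]$, the series $p\theta_jw$ is degenerate.
\item If $G\in B$ is $(\ell+1)$-degenerate, then so is $u^qG$ for every $u\in B$.
\end{enumerate}
\end{lem}

\begin{proof}
The coefficient of $\term{x}^\alpha$ in $p\theta_jw$ is a multiple of $p\alpha_j$, which proves (a).

Up to a unit, $p^{\min\{v_p(\alpha),\ell\}+1}$ equals $pq$ or one of the $p\alpha_j$. So each term of $G$ has the form $pqw$ or $p\theta_jw$ with $w\in B$. Now (b) follows from (a) and
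\[
u^q\cdot p\theta_jw=p\theta_j(u^qw)-pq\cdot u^{q-1}w\,\theta_ju.\qedhere
\]
\end{proof}

\subsection{Leading exponents}

Order the monomials lexicographically. For nonzero $a\in A$, let $\lambda(a)=(\lambda_1(a),\dotsc,\lambda_n(a))\in\N^n$ be the exponent of its largest monomial. Then $\lambda(ab)=\lambda(a)+\lambda(b)$. By Gaussian elimination, the nonzero elements of a $d$-dimensional subspace of $A$ have exactly $d$ different leading exponents. For nonzero $\term{a}_r\in A$ and $I\in\tbinom{[n]}{r}$, put
\[
N_I(\term{a}_r):=\det\bigl(\lambda_j(a_i)\bigr)_{i\in[r],\,j\in I}\in\Z.
\]

\begin{lem}[Counting exponents]\label{lem:count}
Let $\term{f}_r\in A$ be algebraically independent, of degree at most $\delta$, and suppose that $pq>\delta^r$. Then there are $I\in\tbinom{[n]}{r}$ and nonzero $\term{a}_r\in k[\term{f}_r]$ such that $pq$ does not divide $N_I(\term{a}_r)$.
\end{lem}

\begin{proof}
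Let $\Lambda\subseteq\Z^n$ be the group generated by the leading exponents of the nonzero elements of $k[\term{f}_r]$. Any $r+1$ such elements are algebraically dependent. So two different monomials in them have the same leading exponent, and this is a nontrivial linear relation among their $r+1$ leading exponents. Hence $\Lambda$ has rank at most $r$. As $r\le n$, we can choose $I\in\tbinom{[n]}{r}$ such that the projection $\pi\colon\Z^n\to\Z^r$ to the coordinates in $I$ is injective on $\Lambda$.

For $t\in\N$, the polynomials of degree at most $t$ in $\term{f}_r$ form a space of dimension $\tbinom{t+r}{r}$. Their leading exponents therefore project to a set $E_t\subseteq\pi(\Lambda)\cap\N^r$ of $\tbinom{t+r}{r}$ points, each with coordinate sum at most $\delta t$. Suppose that $\gamma_1,\dotsc,\gamma_M\in\Z^r$ lie in different cosets of $\pi(\Lambda)$. After a common translation they lie in $\N^r$, say with coordinate sums at most $c$. The sets $\gamma_i+E_t$ are disjoint, so
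\[
M\binom{t+r}{r}\le\binom{\lfloor\delta t\rfloor+c+r}{r}.
\]
Letting $t\to\infty$ gives $M\le\delta^r$. Thus $\pi(\Lambda)$ has finite index in $\Z^r$, and this index is smaller than $pq$.

The index is, up to sign, the determinant of a basis of $\pi(\Lambda)$. By multilinearity it is an integer combination of numbers $N_I(\term{a}_r)$ with nonzero $\term{a}_r\in k[\term{f}_r]$. So these numbers are not all divisible by $pq$.
\end{proof}

\section{The Witt-Jacobian criterion: Proving Theorem \ref{thm:main}}\label{sec:criterion}

In this section $\term{g}_r\in B$ are lifts of $\term{f}_r\in A$.

\subsection{Changing the lift}

\begin{lem}[Change of lift]\label{lem:lift}
Let $m$ be a power of $p$, let $I\in\tbinom{[n]}{r}$, and let $\term{u}_r,\term{u}'_r\in S$ satisfy $u_i\equiv u_i'\pmod{pS}$ for all $i$. Then $\Delta_{m,I}(\term{u}_r)-\Delta_{m,I}(\term{u}'_r)$ is degenerate.
\end{lem}

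\begin{proof}
We can change one $u_i$ at a time, and permuting rows affects only the sign. So assume $u_i=u_i'$ for $i\ge2$. To ease notation, write the proof for $I=[r]$.

For $e\ge1$, a congruence modulo $p^e$ becomes a congruence modulo $p^{e+1}$ on taking $p$-th powers. Hence $u_1^m-(u_1')^m=pmw$ for some $w\in S$. Applying $\theta_j$ and cancelling $m$, we get
\[
u_1^{m-1}\theta_ju_1-(u_1')^{m-1}\theta_ju_1'=p\theta_jw.
\]
Put $b_{i,j}:=u_i^{m-1}\theta_ju_i$, and let $C_j$ be the cofactor of the entry $(1,j)$ in the matrix $(b_{i,j})$. Expansion along the first row gives
\[
\Delta_{m,I}(\term{u}_r)-\Delta_{m,I}(\term{u}'_r)=\sum_jC_j\cdot p\theta_jw=\sum_jp\theta_j(wC_j)-pw\sum_j\theta_jC_j.
\]
By Lemma~\ref{lem:degen}(a), it suffices to show that the last sum is zero. With $\sigma$ running over the permutations of $[r]$, the Leibniz rule gives
\[
\sum_j\theta_jC_j=\sum_{i=2}^r\sum_\sigma\sgn(\sigma)\,\bigl(\theta_{\sigma(1)}b_{i,\sigma(i)}\bigr)\prod_{s\ne1,i}b_{s,\sigma(s)}.
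\]
Since $m\theta_tb_{i,j}=\theta_t\theta_j(u_i^m)$, we have $\theta_tb_{i,j}=\theta_jb_{i,t}$. So for each $i$ the terms of $\sigma$ and $\sigma\circ(1\;i)$ cancel.
\end{proof}

\subsection{Dependent polynomials}

\begin{lem}[Dependence]\label{lem:dep}
If $\term{f}_r$ are algebraically dependent, then $\Delta_{q,I}(\term{g}_r)$ is $(\ell+1)$-degenerate for every $I\in\tbinom{[n]}{r}$.
\end{lem}

\begin{proof}
Let $F\in k[\term{y}_r]$ be an annihilating polynomial of least degree. It is not a $p$-th power, as its $p$-th root would be an annihilating polynomial of smaller degree. Since $k$ is perfect, some partial derivative of $F$ is nonzero. After reordering, $\partial_{y_r}F\ne0$, and then $(\partial_{y_r}F)(\term{f}_r)\ne0$ by minimality.

Lift $F$ to $P\in\W(k)[\term{y}_r]$ and put $\Phi(y):=P(g_1,\dotsc,g_{r-1},y)$. Then $\Phi(g_r)\in pS$ and $\Phi'(g_r)\notin pS$. As $S/pS$ is a field, there is $c\in S$ with $c\,\Phi'(g_r)\equiv1\pmod{pS}$. If $z\equiv g_r\pmod{pS}$ and $\Phi(z)\in p^eS$ with $e\ge1$, Taylor expansion gives
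\[
\Phi\bigl(z-c\,\Phi(z)\bigr)\equiv\Phi(z)\bigl(1-c\,\Phi'(z)\bigr)\equiv0\pmod{p^{e+1}S}.
\]
Starting from $g_r$, after $\ell$ such steps we reach $z\in S$ with $z\equiv g_r\pmod{pS}$ and $\Phi(z)\in pqS$.

Put $\term{u}_r:=(g_1,\dotsc,g_{r-1},z)$. Applying $\theta_j$ to $P(\term{u}_r)\in pqS$ yields
\[
\sum_{i=1}^r(\partial_{y_i}P)(\term{u}_r)\cdot\theta_ju_i\equiv0\pmod{pqS}\qquad\text{for all }j.
\]
The factor $(\partial_{y_r}P)(\term{u}_r)=\Phi'(z)$ is a unit modulo $p$, hence modulo $pq$. So, modulo $pq$, the last row of $(\theta_ju_i)_{i,j}$ is a linear combination of the other rows. Therefore
\[
\Delta_{q,I}(\term{u}_r)=(u_1\dotsb u_r)^{q-1}\det(\theta_ju_i)_{i\in[r],\,j\in I}\in pqS.
\]
By Lemma~\ref{lem:lift}, $\Delta_{q,I}(\term{g}_r)$ differs from this by a degenerate series.
\end{proof}

\subsection{Independent polynomials}

\begin{lem}[Degeneracy vs.~leading exponents]\label{lem:div}
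Let $I\in\tbinom{[n]}{r}$. If $\Delta_{q,I}(\term{g}_r)$ is $(\ell+1)$-degenerate, then $pq$ divides $N_I(\term{a}_r)$ for all nonzero $\term{a}_r\in k[\term{f}_r]$.
\end{lem}

\begin{proof}
Scale each $a_i$ to have leading coefficient $1$, and put
\[
m:=q^r,\qquad\beta:=mq\bigl(\lambda(a_1)+\dotsb+\lambda(a_r)\bigr).
\]
We evaluate $\Delta_{m,I}$ at two lifts of $a_1^q,\dotsc,a_r^q$ and compare the coefficients of $\term{x}^\beta$.

\emph{First lift.} In characteristic $p$, the power $a_i^q$ is a polynomial over $k$ in $f_1^q,\dotsc,f_r^q$. So it has a lift $u_i=P_i(g_1^q,\dotsc,g_r^q)$ with $P_i\in\W(k)[\term{y}_r]$. By the chain rule,
\[
\theta_ju_i=q\sum_{s=1}^r(\partial_{y_s}P_i)(g_1^q,\dotsc,g_r^q)\cdot g_s^{q-1}\theta_jg_s.
\]
Taking determinants, we obtain $\Delta_{m,I}(\term{u}_r)=m\cdot U\cdot\Delta_{q,I}(\term{g}_r)$, where
\[
U:=(u_1\dotsb u_r)^{m-1}\det\bigl((\partial_{y_s}P_i)(g_1^q,\dotsc,g_r^q)\bigr)_{i,s\in[r]}.
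\]
Now $U$ is a $\W(k)$-linear combination of $q$-th powers of monomials in $\term{g}_r$. Hence $U\cdot\Delta_{q,I}(\term{g}_r)$ is $(\ell+1)$-degenerate by Lemma~\ref{lem:degen}(b). Since $v_p(\beta)\ge\ell$, the coefficient of $\term{x}^\beta$ in $\Delta_{m,I}(\term{u}_r)$ is divisible by $m\cdot pq$.

\emph{Second lift.} Lifting $a_i^q$ term by term, we get $u_i'\in B$ that is the sum of $\term{x}^{q\lambda(a_i)}$ and smaller terms. Then
\[
(u_i')^{m-1}\theta_ju_i'=q\lambda_j(a_i)\,\term{x}^{mq\lambda(a_i)}+\text{terms smaller than }\term{x}^{mq\lambda(a_i)}.
\]
So the coefficient of $\term{x}^\beta$ in $\Delta_{m,I}(\term{u}'_r)$ is $q^rN_I(\term{a}_r)=m\cdot N_I(\term{a}_r)$.

By Lemma~\ref{lem:lift}, the two coefficients differ by a multiple of $p^{v_p(\beta)+1}$, which is itself a multiple of $m\cdot pq$. Thus $m\cdot pq$ divides $m\cdot N_I(\term{a}_r)$ in $\W(k)$. Cancelling $m$ and using $pq\W(k)\cap\Z=pq\Z$ finishes the proof.
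\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Recall that $\WJP_{\ell+1,I}(\term{g}_r)=\Delta_{q,I}(\term{g}_r)$. If (a) fails, then (b) fails by Lemma~\ref{lem:dep}. Now assume (a). The hypothesis on $\ell$ says that $pq>\delta^r$, so Lemma~\ref{lem:count} provides $I$ and nonzero $\term{a}_r\in k[\term{f}_r]$ with $pq\nmid N_I(\term{a}_r)$. For this $I$, Lemma~\ref{lem:div} shows that $\Delta_{q,I}(\term{g}_r)$ is not $(\ell+1)$-degenerate.
\end{proof}

\section{Discussion}\label{sec:discussion}

We used only that $k$ is perfect, so the proof gives Theorem~\ref{thm:main} over every perfect field of characteristic $p$. The degrees enter only in Lemma~\ref{lem:count}. The resulting bound on $\ell$ is attained by $f_i=g_i=x_i^{p^e}$ with $n=r$ and $\delta=p^e$. Here the Witt-Jacobian polynomial is $p^{er}(x_1\dotsb x_r)^{p^{e+\ell}}$, which is $(\ell+1)$-degenerate exactly when $\ell<er$.

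The complexity bound and the hitting-set of \cite{MSS14} use the de Rham-Witt complex only through Theorem~\ref{thm:main}, so they no longer depend on it. On the way to Theorem~\ref{thm:main}, that paper also proves a non-vanishing lemma for a de Rham-Witt differential, in which the inseparable degree of $k(\term{x}_n)/k(\term{f}_r)$ takes the place of $\delta^r$. We neither use nor reprove that lemma. In our argument the role of the inseparable degree is played by the index of a lattice of leading exponents.

\end{document}
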